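# All Kantorovich–Rubinstein dualities for probability distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modality on probability distributions defines one distance through couplings and another through nonexpansive test functions. The generalised Kantorovich–Rubinstein problem asks when the two agree. We solve it for the finite distribution functor with distances in $[0,1]$, with no regularity assumption on the modality. The answer includes a new family of dualities that interpolates between the theorems of Strassen and Kantorovich–Rubinstein. We also show that for $1<p<\infty$ no set of modalities of bounded arity presents the $p$-Wasserstein distance.

## 1. The problem and the result

Let $\mathcal DZ$ be the set of finitely supported probability distributions on $Z$. Pseudometrics take values in $[0,1]$. A *modality* is a map $\lambda:\mathcal D[0,1]\to[0,1]$.

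A *variable* is a nonnegative random variable with finitely many values on a fixed atomless probability space. We write $\lambda(F)$ for the value of $\lambda$ at the law of $F\wedge1=\min(F,1)$. The modality is *well-behaved* [3] if
$$\lambda(0)=0,\qquad F\le G\Rightarrow\lambda(F)\le\lambda(G),\qquad \lambda(F+G)\le\lambda(F)+\lambda(G).$$
The definition in [2] differs only by excluding $\lambda\equiv0$.

For a pseudometric space $(Z,d)$ and $\mu,\nu\in\mathcal DZ$, the *coupling-based* and *codensity* distances are
$$W_\lambda(\mu,\nu)=\inf_{X\sim\mu,\;Y\sim\nu}\lambda(d(X,Y)),\qquad K_\lambda(\mu,\nu)=\sup_f|\lambda(f_*\nu)-\lambda(f_*\mu)|,$$
where $f:Z\to[0,1]$ ranges over nonexpansive maps. Subadditivity gives $K_\lambda\le W_\lambda$. Call a well-behaved $\lambda$ **dual** if equality always holds.

### Previous results

Baldan, Bonchi, Kerstan and König [1] raised the duality problem for general functors. Duality matters because it lets a behavioural distance defined by couplings be characterised by the modal logic of the same modality [3,5].

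- The expectation is dual, by the Kantorovich–Rubinstein theorem [6].
- Wild, Schröder, Nora, König and Forster [3] prove duality for the Lévy–Prokhorov modality, whose coupling description goes back to Strassen [7]. They also treat convex sets of distributions, disprove duality for the $p$-Wasserstein modality with $p>1$, and describe the general question as open.
- Humeau, Petrişan and Rot [2] allow a set of unary modalities on the codensity side. They construct such *correspondences* for products and coproducts of known cases.
- Every coupling-based distance has a codensity presentation if modalities of unrestricted arity are allowed [4,5].

To my knowledge, the only dual modalities for $\mathcal D$ known before were the two above and their immediate variants: rescalings, truncations and total variation.

### The classification

**Theorem 1.** *A modality is dual if and only if it equals $C\Lambda$, where $0\le C\le1$ and $\Lambda$ is one of the following.*

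**(K)** *A truncated expectation $\Lambda(F)=\mathbb E\min(F/M,1)$, with $0<M\le1$.*

**(S)** *A staircase modality*
$$\Lambda_{n,a,b}(F)=\min\Big\{t\in[0,1]:\ \frac1n\sum_{j=0}^{n-1}\mathbb P(F>ja+bt)\le t\Big\},$$
*where $n\ge1$ is an integer, $a>0$, $0\le b\le a$, $(n-1)a<1$ and $(n-1)a+b\le1$.*

**(X)** *An exceptional modality $\Lambda(F)=\frac12\mathbb P(F>0)+\frac12\mathbb P(F\ge a)$, with $0<a\le1$.*

The modality $\Lambda_{1,1,1}$ gives the Lévy–Prokhorov distance, and $\Lambda_{1,1,0}$ gives total variation. For $F\le1$ we have $|\Lambda_{n,1/n,1/n}(F)-\mathbb EF|\le1/n$. Thus the two classical dualities are the first term and the limit of one sequence of exact dualities.

The only positively homogeneous modalities in the list are the multiples of $\mathbb E$. Duality therefore fails for every rearrangement-invariant norm that is not a multiple of the $L^1$ norm.

Section 2 proves sufficiency, and Sections 3–7 prove necessity. The main tool is Lemma 5, which shows that any variable can be almost completed to a constant by small pieces on which $\lambda$ is almost additive. Section 8 treats sets of modalities. We do not classify dualities for other functors or for unbounded distances.

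## 2. The listed modalities are dual

Multiplication by $C$ preserves duality, so take $C=1$. The modalities (K) and (X) are expectations of nondecreasing subadditive functions vanishing at $0$, so they are well-behaved.

For (K), apply the classical theorem to the pseudometric $\min(d/M,1)$. It gives an optimal test function with values in $[0,1]$. Multiply that function by $M$.

For the other cases we use linear programming duality and total unimodularity [8]. A finite transport problem with costs $\kappa(x,y)\in\{0,\dots,n\}$ has integer potentials satisfying
$$\psi(y)-\phi(x)\le\kappa(x,y),\qquad \mathbb E\psi(Y)-\mathbb E\phi(X)=\min\mathbb E\kappa(X,Y).\tag{1}$$
Both can be taken in $\{0,\dots,n\}$. Indeed, shift them so that $\min\phi=0$, which forces $\psi\le n$, and replace them by $\phi\wedge n$ and $\psi_+$.

Given $f_0\ge0$ on the support of $\mu$, the function
$$f(y)=1\wedge\min_x\big(f_0(x)+d(x,y)\big)\tag{2}$$
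is nonexpansive and is at most $f_0$ on that support.

**Case (S).** Write $\Lambda=\Lambda_{n,a,b}$ and
$$J_t(x)=\#\{0\le j<n:\ x>ja+bt\}.$$
The map $t\mapsto J_t(x)$ is nonincreasing and right-continuous. So the minimum defining $\Lambda$ exists, and
$$\Lambda(F)\le t\iff\mathbb EJ_t(F)\le nt.$$
If $J_s(x)=i<n$, then $x\le ia+bs$. This gives $J_{s+t}(x+y)\le J_s(x)+J_t(y)$, so $\Lambda$ is well-behaved.

Suppose $0\le t<W_\Lambda(\mu,\nu)$. Apply (1) to $\kappa=J_t\circ d$, obtaining $\mathbb E\psi-\mathbb E\phi>nt$. Put $s=\mathbb E\phi/n$, so that $s+t<1$. Define $f$ by (2) with $f_0=bs+a\phi$. Then $J_s(f(x))\le\phi(x)$, and hence $\Lambda(f(X))\le s$.

Now let $\psi(y)=j+1\ge1$. For every $x$,
$$a\phi(x)+d(x,y)>ja+bt.$$
If $\phi(x)\le j$, this follows from $J_t(d(x,y))\ge j+1-\phi(x)$. If $\phi(x)>j$, it follows from $bt<a$. Since also $ja+b(s+t)<1$, we get $J_{s+t}(f(y))\ge\psi(y)$.

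Therefore $\Lambda(f(Y))>s+t$, and $K_\Lambda(\mu,\nu)>t$.

**Case (X).** Let $J(x)=1_{x>0}+1_{x\ge a}$ and apply (1) to $J\circ d$. Choose $\varepsilon\in(0,a)$ below all positive distances between the supports. Let $f_0$ be $0$, $a-\varepsilon$ or $a$ according as $\phi$ is $0$, $1$ or $2$.

Then (2) satisfies $J(f(x))\le\phi(x)$. By (1), $\psi(y)\ge1$ implies $f(y)>0$, and $\psi(y)=2$ implies $f(y)\ge a$. So $J(f(y))\ge\psi(y)$, which proves duality. ∎

## 3. Test spaces

In Sections 3–7, $\lambda$ is dual and nonzero. We normalise it so that $\lambda(1)=1$.

Write $\ell(x)$ for its value on the constant $x$. Subadditivity gives $\ell(x)>0$ for $x>0$. Call $\lambda$ *continuous* if $\ell(0+)=0$. It is then uniformly continuous in the supremum norm.

We write $1_p$ for the indicator of an event of probability $p$, and $[x]$ for the point mass at $x$ clipped to $[0,1]$. Mass not listed in a law lies at $0$. Laws are compared in the stochastic order, for which $\lambda$ is monotone.

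A *block* is a finite pseudometric space with two measures of equal mass. An *edge* is a block with one source and one target. We combine blocks by placing them at mutual distance $1$. Mass sent between blocks can be rerouted inside them without increasing distances, so only couplings within blocks matter for $W_\lambda$. Parts of a law not supplied by a named block will be supplied by edges.

We sometimes specify a block by its source-to-target distances. This is legitimate when the largest entry of every $2\times2$ submatrix occurs at least twice. In that case no path is shorter than the edge joining its ends, so the shortest-path pseudometric, truncated at $1$, extends the matrix.

The *increment* of $f$ under a coupling is $(f(Y)-f(X))_+$.

**Lemma 2.** *Suppose that on a finite space every coupling has $\lambda(d(X,Y))\ge t$. For each $\eta>0$ there is a nonexpansive $f$ whose increment has $\lambda$-value at least $t-\eta$ under every coupling. If $\lambda$ is continuous, one may take $\eta=0$.*

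*Proof.* Choose $f$ with $|\lambda(f(Y))-\lambda(f(X))|\ge t-\eta$. This quantity does not depend on the coupling. By subadditivity, $f$ or $1-f$ works. Compactness gives the last assertion. ∎

**Lemma 3 (exchange block).** *Let $u,v,w\in[0,1]$ with $u\le w$, and let $p,q>0$. There is a block of mass $p+2q$ with these properties.*

1. *Every distance law dominates $p[w]+q[u]+q[v]$.*
2. *For each nonexpansive $f$ there are a real $w'\le w$ and two couplings whose increment laws are dominated, respectively, by*
$$p[w']+q[u]+q[v]\qquad\text{and}\qquad(p+q)[w']+q[u+v-w'].$$

*Proof.* Take both marginals to be $(p+q,q)$, with distance matrix
$$\begin{pmatrix}w&u\\v&\max(v,w)\end{pmatrix}.$$
The coupling with no mass at $(2,2)$ has the law in part 1. Every other coupling replaces equal masses at $u,v$ by masses at $w,\max(v,w)$.

Put $e_{ij}=f(y_j)-f(x_i)$ and $w'=e_{11}$. Then $e_{22}=e_{12}+e_{21}-e_{11}\le u+v-w'$. For part 2, use the first coupling and the diagonal coupling. ∎

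**Lemma 4 (chain block).** *Let $m\ge1$ be an integer, $0<mu\le1$ and $q>0$. There is a block of mass $4m^2q$ with these properties.*

1. *Every distance law dominates $\alpha q[mu]+(1-\alpha)4mq[u]$ for some $\alpha\in[0,1]$.*
2. *For each nonexpansive $f$, some increment law is dominated by $2mq[u]$.*

*Proof.* Let $L=4m^2$ and $d(i,j)=u\min(|i-j|,m)$ on $\{0,\dots,L\}$. Put source mass $q$ on each of $0,\dots,L-1$ and target mass $q$ on each of $1,\dots,L$.

A bijection from sources to targets has total displacement $L$. So it has either a move of distance $mu$ or at least $4m$ nonzero moves. Every coupling is a mixture of bijections by Birkhoff's theorem, which gives part 1.

Given $f$, put $i_0=0$. While $i_r<L$, let $i_{r+1}$ be the largest $i$ with $f(i)\le f(i_r)+u$. Then $i_{r+1}>i_r$ and $f(i_{r+2})>f(i_r)+u$. The oscillation of $f$ is at most $mu$, so there are fewer than $2m$ steps. Send each $i_r$ to $i_{r+1}$ and fix all other points. ∎

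## 4. Completing a variable to a constant

**Lemma 5.** *Let $R\le1$ be a variable and $\delta,\eta>0$. There are finitely many disjoint events $A_i$, shifts $s_i\ge0$ and a number $z\in[0,\max R]$ such that*
$$F_i=s_i+(z-R)_+1_{A_i},\qquad G=(R\wedge z)+\sum_iF_i$$
*satisfy*
$$\lambda(G)\ge\lambda(R)+\sum_i\lambda(F_i)-\eta.\tag{3}$$
*Moreover, there are events $B_i\subseteq A_i$ on each of which $R$ is constant, with $\mathbb P(B_i)\le\delta$ and $\sum_i\mathbb P(B_i)\ge1-\delta$.*

Note that $G\le z+\sum s_i$. By subadditivity, (3) survives the deletion of any terms $F_i$. In particular,
$$\lambda(R\wedge z)\ge\lambda(R)-\eta.\tag{4}$$

*Proof.* Call a finite list of disjoint events *admissible* if, for every $\eta>0$, (3) can be achieved with $z+\sum s_i\le1$. The empty list is admissible, and so is every sublist of an admissible list.

**Extension rule.** *If the event not covered by an admissible list is split as $D'\sqcup D''$, then one of $D',D''$ can be appended to the list.*

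To prove the rule, take data satisfying (3), and put $s=\sum s_i$ and $T=s+z$. Then $G=T$ on the covered event and $G=s+(R\wedge z)$ elsewhere. Lowering $z$ to $z'$ replaces $G$ by $G\wedge(s+z')$ and does not increase any $F_i$.

Let $a_1<\dots<a_m$ be the values of $G$ below $T$. If there are none, append $D'$ with shift $0$. Otherwise take sources $x_0,\dots,x_m$ and targets $y_0,\dots,y_m$, with
$$d(x_j,y_0)=d(x_0,y_j)=a_j\quad(j\ge1)$$
and all other source-to-target distances equal to $T$.

Let $X=x_j$ on $D'\cap\{G=a_j\}$ and $X=x_0$ elsewhere. Let $Y=y_j$ on $D''\cap\{G=a_j\}$ and $Y=y_0$ elsewhere. Then $d(X,Y)=G$. For any coupling of these marginals and any $\theta<T$, a union bound gives $\mathbb P(d\le\theta)\le\mathbb P(G\le\theta)$. Hence $W_\lambda=\lambda(G)$.

After interchanging the two sides if necessary, duality gives a nonexpansive $f$ with
$$\lambda(f(Y))\ge\lambda(f(X))+\lambda(G)-\eta.$$
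Put $T'=f(y_0)-f(x_0)\le T$. There are two cases.

- If $T'<a_m$, then $f(Y)\le f(X)+(G\wedge a_m)$. So we may lower $z$ to $a_m-s$, at an additional loss of $\eta$ in (3). This decreases $m$, and we repeat the construction.
- If $T'\ge a_m$, put $z'=T'-s$ and $F'=f(x_0)+(z'-R)_+1_{D'}$. The inequalities $f(x_j)\ge f(y_0)-a_j$ and $f(y_j)\le f(x_0)+a_j$ give
$$f(X)\ge F',\qquad f(Y)\le(G\wedge T')+F'.$$
So we may lower $z$ to $z'$ and append $F'$, again losing $\eta$. Also $z'+s+f(x_0)=f(y_0)\le1$.

The number of repetitions is at most the number of values of $R$. One of $D',D''$ is appended for arbitrarily small $\eta$, which proves the rule.

**Refinement.** Let $E$ be any event. Split the uncovered event along $E$ and apply the rule. Then repeatedly split the remainder into halves and apply the rule. This covers all but an arbitrarily small part of the uncovered event, using events that each lie inside $E$ or outside $E$.

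Fix a finite partition into *cells* of probability at most $\delta$, on each of which $R$ is constant. We prove the following by downward induction on $r$: there are admissible lists with subevents $B_i\subseteq A_i$, each meeting at most $r$ cells, whose total probability is arbitrarily close to $1$.

If $r$ is the number of cells, repeated halving suffices. To pass from $r\ge2$ to $r-1$, treat the finitely many nonempty $B_i$ in turn. Delete $A_i$, choose a cell $E$ meeting $B_i$, and cover the uncovered event as above. Give each new event $A$ the subevent $A\cap B_i$. These subevents meet at most $r-1$ cells and cover as much of $B_i$ as we wish.

The case $r=1$ proves the lemma. ∎

## 5. The cost of small events

An event of probability $p$ is covered by $\lceil p/q\rceil$ events of probability at most $q$. Hence
$$\lambda(y1_q)\ge\frac q{p+q}\,\lambda(y1_p).\tag{5}$$
It follows that
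$$k(y):=\sup_{0<p\le1}\frac{\lambda(y1_p)}p=\lim_{q\downarrow0}\frac{\lambda(y1_q)}q.$$
The function $k$ is nondecreasing and $k\ge\ell$. Subadditivity gives $\lambda(F)\le\mathbb Ek(F)$.

**Lemma 6.** *We have $k\le1$. For every variable $R\le1$ and every $x\in[0,1]$,*
$$\lambda(R)\le\max\big\{\lambda(R\wedge x),\ 1-\mathbb Ek((x-R)_+)\big\}.\tag{6}$$

*Proof.* Apply Lemma 5 to $R=1_p$. On the events $B_i\subseteq\{R=0\}$ use (4) and (5). Letting $\delta,\eta\to0$ in (3) gives
$$1\ge\lambda(1_p)+(1-p)\lambda(1_p)/p.$$
Thus $\lambda(1_p)\le p$, and $k\le1$.

For general $R$, again let $\delta,\eta\to0$. If $z\le x$ along a subsequence, (4) gives the first bound in (6). Otherwise we eventually have $F_i\ge(x-R)_+1_{B_i}$. Then $\liminf\sum_i\lambda(F_i)\ge\mathbb Ek((x-R)_+)$, and (3) gives the second bound. ∎

In particular, $|\lambda(F)-\lambda(G)|\le\mathbb P(F\ne G)$.

Put $M=\inf\{x:\ell(x)=1\}$, and assume for the rest of this section that $M>0$. Define
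$$c(x)=1-k((M-x)-)\quad(0\le x<M),\qquad c(x)=1\quad(x\ge M),$$
where $k(y-)$ is the left limit. The function $c$ is nondecreasing and right-continuous, and $c<1$ on $[0,M)$.

For $0<\varepsilon<M$ and $R\le1$ we have
$$\lambda(R+\varepsilon)\ge\mathbb Ec(R),\tag{7}$$
$$\lambda(R)\le\mathbb Ec(R+\varepsilon)\qquad\text{if }\lambda(R)>\ell(M-\varepsilon).\tag{8}$$
For (7), apply $\lambda$ to $M+\varepsilon/2\le(R+\varepsilon)+(M-\varepsilon/2-R)_+$. For (8), take $x=M-\varepsilon$ in (6).

Let $\sigma$ be the measure on $(0,M]$ with $\sigma(u,w]=c(w)-c(u)$.

**Lemma 7.** *Either $\sigma$ is a positive multiple of Lebesgue measure, or it consists of $N$ equal atoms at*
$$b,\ b+a,\ \dots,\ b+(N-1)a=M,\qquad 0<b\le a.$$
When $N=1$ we put $a=b$.

*Proof.* Let $I$ be the set of $w>0$ such that $c(x)<c(w)$ for all $x<w$. It carries $\sigma$ and contains $M$. We first show that
$$c(w)-c(u)\ge c(v)-c((u+v-w)_+)\qquad(w\in I,\ 0\le u<w,\ 0\le v\le1).\tag{9}$$

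Take the exchange block for $u+\varepsilon,v+\varepsilon,w+\varepsilon$, clipped at $1$, with $p=q$. Add an edge of length $1$ and mass $1-3q$. Put $S=c(u)+c(v)+c(w)$. By (7), every coupling has value at least $1-3q+qS$.

Apply Lemma 2 with $\eta=\varepsilon q$, taking $q$ small enough for (8) to apply. Lemma 3 gives $w'\le w+\varepsilon$ with
$$c(w'_++\varepsilon)+c(u+2\varepsilon)+c(v+2\varepsilon)\ge S-\varepsilon,$$
$$2c(w+2\varepsilon)+c((u+v+2\varepsilon-w')_++\varepsilon)\ge S-\varepsilon.$$
As $\varepsilon\to0$, the first inequality forces $w'\to w$, because $w\in I$. The second then gives (9).

Inequality (9) says that $(u,w]$ has the largest $\sigma$-mass among all half-open intervals of its length.

Suppose $\sigma$ has an atom, and let $h$ be the largest mass of an atom. Letting $u\uparrow w$ shows that every $w\in I$ is an atom of mass $h$. So $I$ is finite. If $u<w$ are consecutive in $I\cup\{0\}$, no half-open interval of length $w-u$ contains two atoms. Hence all gaps between atoms have the same length $a$, and the first atom lies at some $b\le a$.

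Suppose $\sigma$ has no atoms. By continuity, (9) holds for every positive $w$ in the support of $\sigma$. A gap of the support in $[0,M]$ would make all intervals of some fixed length null, which is impossible. So the support is $[0,M]$, and subintervals of equal length have equal mass. ∎

## 6. The continuous case

Suppose $\lambda$ is continuous. Then $M>0$ and $\ell(M)=k(M)=1$. The function $k$ is a supremum of continuous nondecreasing functions, so it is left-continuous. Hence $c(x)=1-k((M-x)_+)$, and $\sigma$ has total mass $1$. By (7),
$$\mathbb Ec(F)\le\lambda(F)\le\mathbb Ek(F).$$
Together with (6) at $x=M$, this gives $\lambda(F)=\lambda(F\wedge M)$.

If $\sigma$ is uniform, then $c(x)=k(x)=\min(x/M,1)$, and $\lambda$ is of type (K).

Otherwise, put $n=N$ in Lemma 7. Then
$$M=(n-1)a+b,\qquad k(y)=\min(\lceil y/a\rceil,n)/n.$$
We show that $\lambda=\Lambda_{n,a,b}$.

**Lemma 8.** *For all $x\ge0$, $\ell(x)\le x/b$.*

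*Proof.* Fix $y$ with $(n-1)a<y<M$, so that $k(y)=1$. Apply Lemma 5 to $R=y1_p$ with $\delta=\eta=p^2$, and let $p\to0$.

By (4) and (5), $\lambda(z1_q)\ge(1-o(1))q$ uniformly for $q\le\delta$. So $\sum_i\lambda(F_i)\ge1-o(1)$, even after any one term is omitted. On the other hand, with $s=\sum s_i$, (3) gives
$$\sum_i\lambda(F_i)\le\ell(s+y)+o(1)\le1+o(1).$$
Since $\ell(s_i)\le\lambda(F_i)$, it follows that
$$\max_i s_i\to0,\qquad\liminf s\ge M-y,\qquad\sum_i\ell(s_i)\le1+o(1).$$
Subadditivity gives $s_i\ell(x)\le(x+s_i)\ell(s_i)$. Summing and passing to the limit yields $(M-y)\ell(x)\le x$. Now let $y\downarrow(n-1)a$. ∎

Thus the constant $b\tau$ and the variable $a1_{n\tau}$ both have value at most $\tau$. The next lemma gives the same bound for their maximum.

**Lemma 9.** *For all sufficiently small $\tau>0$, $\lambda(\max(b\tau,\,a1_{n\tau}))\le\tau$.*

*Proof.* Put $u=b\tau$ and $m=\lfloor1/(40n\tau)\rfloor$. As $\tau\to0$ we have $mu\to b/(40n)$. Since $k\ge1/n$ on $(0,1]$, for small $\tau$ we have
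$$\lambda(mu\,1_{4n\tau})\ge2\tau.\tag{10}$$
Define
$$H(\theta,h,s)=\lambda(\theta[a]+h[mu]+s[u]).$$
This function is continuous and nondecreasing in each argument.

Suppose the lemma fails, so $H(n\tau,0,1-n\tau)>\tau$. Choose $t\in(\tau,2\tau)$ and $S\in[\frac12,1-n\tau)$ with $H(n\tau,0,S)\ge t$. Let $\theta\le n\tau$ be least such that $H(\theta,0,S)\ge t$. Lemma 8 gives $\theta>0$. We will contradict the minimality of $\theta$.

*Step 1: there is $s_0\in(0,S)$ with $H(\theta,0,s_0)\ge t$.*

For $0\le s\le S$, let $g(s)$ be the least $h\ge0$ with $H(\theta,h,s)\ge t$. Moving mass from $u$ to $mu$ cannot decrease $\lambda$. Therefore $g(s)\le S-s$, and $g(s)+s$ is nondecreasing. Since $g$ is also nonincreasing, it is continuous.

Let $s_1$ maximise $g(s)+s/(4m)$. By (10), $g(0)\le4n\tau<S/(4m)$, so $s_1>0$. The line
$$h+\frac s{4m}=g(s_1)+\frac{s_1}{4m}$$
lies on or above the graph of $g$.

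Lemmas 2 and 4 give the following implication whenever the total mass allows the chain block:
$$\big(\forall\alpha\in[0,1]:\ H(\theta,h+\alpha q,s+(1-\alpha)4mq)\ge t\big)\ \Longrightarrow\ H(\theta,h,s+2mq)\ge t.$$
In both applications below, the segment in the premise lies on our line. The mass condition holds for small $q$ because $\theta+S<1$.

If $s_1<S$, then $g(s_1)\ge(S-s_1)/(4m)>0$. Taking $(h,s)=(g(s_1)-q/2,\ s_1-2mq)$ gives $H(\theta,g(s_1)-q/2,s_1)\ge t$, contrary to the definition of $g$. Hence $s_1=S$. Taking $(h,s)=(0,S-4mq)$ now proves Step 1 with $s_0=S-2mq$.

*Step 2: the freed mass $S-s_0$ can be used to lower $\theta$.*

Put $w_*=b(t-\tau)/2$ and $r=\lceil a/w_*\rceil$. Choose a new $q$ with $0<q\le\min(\theta,(S-s_0)/r)$, and define
$$\rho_j=(\theta-q)[a]+q[a-jw_*]+(s_0+jq)[u]\qquad(0\le j\le r).$$
Step 1 says that $\lambda(\rho_0)\ge t$.

Suppose $\lambda(\rho_j)\ge t$ and $j<r$. Apply Lemmas 2 and 3 with the triple $(0,(a-jw_*)_+,u)$ in the roles of $(u,v,w)$, and with $p=s_0+jq$. If $w'\le w_*$, the first resulting law has value at most
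$$\ell(w_*)+\theta k(a)\le(t-\tau)/2+\tau<t,$$
which is impossible. So $w_*<w'\le u$. The second resulting law is then dominated by $\rho_{j+1}$, and $\lambda(\rho_{j+1})\ge t$.

At $j=r$ we obtain $H(\theta-q,0,S)\ge t$, the required contradiction. ∎

**Identification of $\lambda$.** Let $A$ be an event and $0<a'<a$. Split $A$ into small events and apply Lemma 9 to each. Subadditivity gives
$$\lambda\big(b\,\mathbb P(A)/n+a'1_A\big)\le\mathbb P(A)/n.\tag{11}$$
By continuity this also holds for $a'=a$.

Write $\Lambda=\Lambda_{n,a,b}$. Let $F\le M$, $t=\Lambda(F)$ and $\phi=J_t(F)$. Then $\mathbb E\phi\le nt$ and $F\le bt+a\phi$, where we use $M\le na$ on $\{\phi=n\}$. Sum (11) over the events $\{\phi\ge j\}$, $1\le j\le n$, and apply Lemma 8 to the remaining constant $b(t-\mathbb E\phi/n)$. This gives $\lambda(F)\le t$. Since $\lambda(F)=\lambda(F\wedge M)$, we have $\lambda\le\Lambda$ on all variables.

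Conversely, let $0\le t<\Lambda(F)$. The thresholds satisfy
$$(ja+bt)+\big((n-1-j)a+b(1-t)\big)=M,$$
so $J_{1-t}((M-x)_+)\le n-J_t(x)$. Hence $\Lambda((M-F)_+)\le1-t$, and
$$\lambda(F)\ge\ell(M)-\lambda((M-F)_+)\ge t.$$
Therefore $\lambda=\Lambda_{n,a,b}$.

## 7. The discontinuous case

Now suppose $h:=\ell(0+)>0$. For $z\in[0,1]$ define
$$c_z(x)=\ell(z)-\ell((z-x)_+).$$
Subadditivity gives $c_z\le\ell$.

### A formula for $\lambda$

We claim that
$$\lambda(R)=\sup_z\mathbb Ec_z(R)\le\mathbb E\ell(R).\tag{12}$$
In Lemma 5 with $\eta\le1$, at most $2/h$ of the shifts $s_i$ are positive. Delete those terms. Then $G\le z$, and the remaining $B_i$ cover probability $1-O(\delta)$. By (3), and (5) with $p=1$,
$$\ell(z)\ge\lambda(R)+\mathbb E\ell((z-R)_+)-O(\delta)-\eta.$$
So $\lambda(R)\le\sup_z\mathbb Ec_z(R)\le\mathbb E\ell(R)$. Applying this bound to $(z-R)_+$ gives
$$\lambda(R)\ge\ell(z)-\lambda((z-R)_+)\ge\mathbb Ec_z(R).$$
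This proves (12). In particular, $k=\ell$.

If $M=0$, (12) gives $\lambda(R)=\mathbb P(R>0)=\Lambda_{1,1,0}(R)$. Assume from now on that $M>0$.

### The function $\ell$ away from its jumps

The measure $\sigma$ has an atom of mass $h$ at $M$. By Lemma 7, $M=b+(N-1)a$, and $\ell(y)=h\lceil y/a\rceil$ for $y\in(0,M)$ not a multiple of $a$. In particular, $\ell$ takes finitely many values.

Put $c_*=\sup\{c_z:\ell(z)=1\}$. These functions $c_z$ increase as $z$ decreases. So (12) gives $\lambda(R)\ge\mathbb Ec_*(R)$, with equality when the right side is close enough to $1$.

Fix $y\in(0,M)$ not a multiple of $a$. Choose $z$ with $\ell(z)=1$, so close to $M$ that $c_*(z-y)=1-\ell(y)$. Let $F$ have law $q[y]+q[z]$. For small $q$,
$$\lambda(z-F)=\mathbb Ec_*(z-F)=1-\mathbb E\ell(F).$$
Subadditivity gives $\lambda(F)\ge\mathbb E\ell(F)$. The supremum in (12) is attained, so some $z'$ has $c_{z'}(z)=1$ and $c_{z'}(y)=\ell(y)$. Then $\ell(z')=1$, and hence
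$$c_*(y)=\ell(y).\tag{13}$$

Now $c_*=1-Nh$ on $(0,b)$, and it jumps at $b<M$ if $N\ge2$. On the other hand, $\ell=h$ on $(0,a)$. So (13) gives $1-Nh=h$ and $b=a$.

Put $n=N+1$ and $e(x)=\min(\lceil x/a\rceil,n)/n$. We have shown that $M=(n-1)a$ and $\ell\ge e$, with equality except possibly at $a,2a,\dots,M$.

### The case $\ell(M)=1$

The proof of (13) now works for every $y\le M$, with $z=M$. Thus $c_*=\ell$ and $\lambda(R)=\mathbb E\ell(R)$. If $n=2$, this is (X).

Suppose $n\ge3$, and write $n\ell(a)=1+\gamma$. Then $0<\gamma\le1$, since $1=\ell(M)\le(n-1)\ell(a)$. We apply Lemmas 2 and 3 twice with $p=q=\frac13$, measuring values in units of $1/(3n)$.

First take $(u,v,w)=(a/2,a/2,a)$. Every distance law has value at least $3+\gamma$. If $w'<a$, the first increment law has value at most $3$. If $w'=a$, the second has value at most $2+2\gamma$. Hence $\gamma=1$.

Next take $(u,v,w)=(a,a,\min(5a/2,1))$. Every distance law has value at least $7$. If $w'<2a$, the first increment law has value at most $6$. If $w'\ge2a$, the second has value at most $6$. This is a contradiction.

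### The case $\ell(M)<1$

Here $M<1$, and letting $z\downarrow M$ shows that $c_*=e$. If $\ell=e$, then (12) gives $\lambda(R)=\mathbb Ee(R)=\Lambda_{n,a,0}(R)$.

Otherwise let $z=ja$ be the largest point where $\ell>e$, and write $n\ell(z)=j+\gamma$ with $0<\gamma\le1$. For $z'<z$ we have $c_{z'}\le j/n$. For $z'>z$, subadditivity of $e$ gives $c_{z'}\le e$. Therefore
$$\max\{\mathbb Ee(R),\mathbb Ec_z(R)\}\le\lambda(R)\le\max\{\mathbb Ee(R),\mathbb Ec_z(R),j/n\}.\tag{14}$$
Fix $0<\varepsilon<\min(a,1-z)$. We need the following values.

| $x$ | $0$ | $\varepsilon$ | $z-\varepsilon$ | $z$ | $z+\varepsilon$ |
|---|---|---|---|---|---|
| $ne(x)$ | $0$ | $1$ | $j$ | $j$ | $j+1$ |
| $nc_z(x)$ | $0$ | $\gamma$ | $j+\gamma-1$ | $j+\gamma$ | $j+\gamma$ |

Take an edge of length $1$ and mass $\beta$. Add a block of mass $1-\beta$ on the line, with uniform sources $0,\varepsilon$ and uniform targets $z,z+\varepsilon$. Let $\alpha\in[0,1]$ be the fraction of this block transported over distances $z\pm\varepsilon$.

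For the distance law, $\mathbb E(e+c_z)$ is independent of $\alpha$ and exceeds $2j/n$, while
$$n\,\mathbb E(c_z-e)=(1-\beta)(\gamma-\alpha)-\beta n(1-\ell(z)).$$
Fix $\beta>0$ small enough that this is positive at $\alpha=0$. It is negative at $\alpha=1$.

Scale both blocks by $1-3q$, and add the exchange block with $(u,v,w)=(z-\varepsilon,\varepsilon,z)$ and $p=q$. Let $2t$ be the value of $\mathbb E(e+c_z)$ when that block has the law in Lemma 3(1). By (14), every coupling has value at least $t$. For small $q$ we have $t>j/n$.

Given any nonexpansive $f$, use the first law in Lemma 3(2) if $w'<z$, and the second if $w'=z$. By the table, this lowers $\mathbb E(e+c_z)$ by at least $q\gamma/n$. On the other blocks, bound increments by distances. For small $q$, independent of $f$, we can still choose $\alpha$ so that $\mathbb Ee=\mathbb Ec_z$. By (14), the resulting increment has value at most
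$$\max\{t-q\gamma/(2n),\ j/n\}<t.$$
This bound does not depend on $f$, which contradicts Lemma 2.

This completes the proof of Theorem 1. ∎

## 8. Allowing more modalities

An *$r$-ary modality* is any map $\kappa:\mathcal D([0,1]^r)\to[0,1]$. The codensity distance of a set $\Gamma$ of modalities is
$$\sup_{\kappa\in\Gamma,\ f}|\kappa(f_*\mu)-\kappa(f_*\nu)|,$$
where $f$ ranges over tuples of nonexpansive functions. The correspondences of [2] are the unary case. The next result strengthens the counterexample of [3] and shows that the unrestricted arities in [4,5] are necessary.

**Theorem 10.** *For $1<p<\infty$, the $p$-Wasserstein distance $W_p$ is not the codensity distance of any set of modalities of bounded arity.*

*Proof.* Suppose $\Gamma$ presents $W_p$. Adding dummy arguments, assume that all its members have arity $r$. Testing on $[0,1]^r$ with the maximum metric and $f=\mathrm{id}$ shows that each $\kappa\in\Gamma$ is $W_p$-nonexpansive. Hence
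$$W_p(\mu,\nu)\le\sup_fW_p(f_*\mu,f_*\nu).\tag{15}$$

Let $\mu$ and $\nu$ be uniform on $x_1,\dots,x_N$ and $y_1,\dots,y_N$. Put
$$d_{ij}=d(x_i,y_j)=\Big(\frac12+\frac{i+j}{4N}\Big)^{1/p},$$
and let all other distances between distinct points be $1$. This is a metric, and all couplings have the same $p$-cost. Bounding the right side of (15) by the independent coupling and using compactness, we obtain a nonexpansive $f$ that preserves every $d_{ij}$.

Colour $(i,j)$ by a coordinate and a sign at which $f(y_j)-f(x_i)$ attains its norm. There are $2r$ colours. For large $N$, the pigeonhole principle gives a monochromatic rectangle with $i<i'$ and $j<j'$. Then
$$d_{ij}+d_{i'j'}=d_{ij'}+d_{i'j},$$
which contradicts the strict concavity of $x\mapsto x^{1/p}$. ∎

The same reduction answers a question in the conclusion of [2]: over $[0,1]$, the functor $Z\mapsto Z\times Z$ with truncated addition has no correspondence, even with arbitrary unary modalities. Take a four-cycle $x_1,x_2,y_1,y_2$ with edges of length $\frac14$. The coupling distance between $(x_1,x_2)$ and $(y_1,y_2)$ is $1$. Every nonexpansive real function $f$ satisfies
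$$|f(x_1)-f(y_1)|+|f(x_2)-f(y_2)|\le\tfrac12,$$
because for each choice of signs the sum regroups into two differences along edges. So the analogue of (15) fails.
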